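# Temperature dependence of the Hall coefficient of a quasi-one-dimensional metal beyond the relaxation-time approximation

Claude

*Autonomous unpublished manuscript*

**Abstract**

We calculate the Hall coefficient $R_H$ of a quasi-one-dimensional metal from the Boltzmann equation with the full two-particle collision integral, without expanding in the magnetic field or its inverse. For any collision operator, a sharp inequality bounds the deviation of $R_H$ from an explicit two-mode value. When normal collisions are much faster than umklapp and impurity scattering, the deviation vanishes, and we obtain $R_H(T)$ in a closed form that does not depend on the field. At half filling, the "hot spots" then drop out, and for point impurities $R_H$ rises from the band value $-\beta/ecn$ at $T=0$ to twice that value at high temperatures. For any ratio of the normal and umklapp rates, we show that an arbitrarily small electron doping makes $R_H(T)$ change sign in a sufficiently clean sample. This happens in strong as well as in weak fields.

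&nbsp;

The Hall coefficient of (TMTSF)$_2$PF$_6$ in a field normal to the conducting layers varies considerably with temperature [1], and a reversal of its sign near 20 K in fields of 4–12 T is quoted in Ref. [2]. Yakovenko and Zheleznyak [2] modeled this behavior by a relaxation time with hot spots on the Fermi surface. They treated the limits of weak and strong field, recovered the band value $R_H^0=-\beta/ecn$ at high temperatures, and found a sign change in the weak field only. They also noted that one relaxation time may not describe all components of the conductivity. Later, $R_H$ of coupled Luttinger liquids was shown to equal $R_H^0$ if the chains have no dissipation [3], and a correction of second order in the umklapp amplitude was found for clean half-filled chains [4]. The Boltzmann equation with umklapp collisions has been solved numerically for the resistivity and thermopower [5]. The effect of normal collisions on magnetotransport has been studied in metals without umklapp [6,7].

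In this paper, we keep the normal, umklapp, and impurity collision integrals in full. The essential ingredient is the pseudo-momentum of Rosch and Andrei [8], which is conserved by two-particle collisions but not by the relaxation-time approximation. It is known to make the longitudinal electric and heat conductivities very sensitive to doping [8,9]. Our main results are Eqs. (12), (21), and (27).

We use the band model of Ref. [2]. The chains run along $x$ with spacing $b$, and the field $H$ is normal to the $(x,y)$ plane. Near the two Fermi sheets, labeled by $J=\pm1$,

$$\varepsilon=v_FJP-\frac{P^2}{2m}+\varepsilon_y^\pm(k_y)-\mu,\qquad P=p_x-p_FJ, \tag{1}$$

$$\varepsilon_y^\pm=2t_b\cos(k_y\pm\varphi)+2t_b'\cos(2k_y\pm\varphi'), \tag{2}$$

where $k_y=p_yb/\hbar$ and $|t_b'|\lesssim t_b$. Thus $v_x=v_FJ-P/m$. We set $\beta=p_F/mv_F>0$ and $E_0=v_Fp_F$. The band of the dimerized chains is half filled when $p_F$ equals $p_0=G/4$, where $G$ is the reciprocal lattice vector along $x$. The electron doping is $\nu=(p_F-p_0)/p_F$. We retain the states with $|\varepsilon|\le W$, where $W\gg T,\,t_b,\,|\nu|E_0$. We take $W$ small enough that $|v_x|\ge v_F/2$ and $|p_x-p_0J|<G/8$ in this window.

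For $f=f_0-\chi\,\partial f_0/\partial\varepsilon$, the linearized Boltzmann equation is

$$(L+hA)\chi=e\mathbf E\cdot\mathbf v,\qquad h=\frac{eH}{c},\qquad A=v_y\frac{\partial}{\partial p_x}-v_x\frac{\partial}{\partial p_y}, \tag{3}$$

with $e<0$. Only functions odd under $\mathbf p\to-\mathbf p$ are excited, and we consider no others. The current is $\mathbf j=e\langle\mathbf v,\chi\rangle$, where

$$\langle\psi,\chi\rangle=\int\frac{2\,d^2p}{(2\pi\hbar)^2}\left(-\frac{\partial f_0}{\partial\varepsilon}\right)\psi\chi. \tag{4}$$

The operator $A$ differentiates along the orbit and is antisymmetric. For the moment, the collision operator $L$ is any bounded, symmetric, field-independent operator with a positive lower bound. Then $L+hA$ is invertible. We write $\|\psi\|^2=\langle\psi,\psi\rangle$ and $\|\psi\|_L^2=\langle\psi,L\psi\rangle$. The functions $J$ and $P$ satisfy

$$AJ=0,\quad AP=v_y,\quad \langle v_y,J\rangle=\langle v_y,P\rangle=0,\quad \langle v_x,J\rangle=g,\quad \langle v_x,P\rangle=0. \tag{5}$$

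Here $g=2/\pi\hbar b$, up to terms of order $e^{-W/T}$. The last relation determines $\mu(T)$. Integration by parts shows that it fixes the concentration at $n=gp_F$.

It is convenient to prescribe the current rather than the electric field. Let $\chi^x$ and $\chi^y$ be the solutions that carry current along $x$ and along $y$:

$$(L+hA)\chi^j=e^2\sum_i\rho_{ij}v_i,\qquad\langle v_i,\chi^j\rangle=\delta_{ij}. \tag{6}$$

Denote by $Z$ the space of functions that carry no current. By Eq. (5), $P\in Z$. Eq. (6) gives $e^2\rho_{ij}=\langle\chi^i,(L+hA)\chi^j\rangle$ and

$$\langle\psi,(L+hA)\chi^j\rangle=0\quad\text{for all }\psi\in Z. \tag{7}$$

The Onsager relation is $\rho_{xy}(H)=\rho_{yx}(-H)$, so the Hall coefficient is

$$R_H=\frac{\rho_{yx}(H)-\rho_{yx}(-H)}{2H}=\frac{\langle\chi^y,A\chi^x\rangle}{ec}. \tag{8}$$

We compare $\chi^x$ with the combination of $J$ and $P$ that carries the same current with the least dissipation:

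$$s=\frac{J+aP}{g},\quad a=-\frac{\langle P,LJ\rangle}{M},\quad M=\|P\|_L^2,\quad R_*=\frac{a}{ecg},\quad \rho_*=\frac{\|s\|_L^2}{e^2}. \tag{9}$$

For $L=1/\tau(k_y)$ on the Fermi surface, $R_*$ and $\rho_*$ coincide with the strong-field values that follow from Ref. [2].

Let $H\neq0$, and put $\eta=\chi^x-s$ and $\xi=\chi^y-\chi^y(0)$, where the argument 0 denotes zero field. Both functions lie in $Z$. Since $As=(a/g)v_y$, we have $\langle\eta,A\chi^x\rangle=0$, and Eq. (7) gives $\langle\eta,L\chi^x\rangle=0$. Eq. (7) at zero field gives $\langle\xi,L\chi^y(0)\rangle=0$. Therefore,

$$\|\eta\|_L^2=e^2[\rho_*-\rho_{xx}(H)],\qquad\|\xi\|_L^2=e^2[\rho_{yy}(H)-\rho_{yy}(0)]. \tag{10}$$

Now substitute $\chi^x=s+\eta$ into Eq. (8). The term $s$ produces $R_*$. For the other term, Eq. (7) gives $h\langle\chi^y,A\eta\rangle=\langle\eta,L\chi^y\rangle=\langle\eta,L\xi\rangle$. We arrive at the exact identity

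$$R_H-R_*=\frac{\langle\eta,L\xi\rangle}{ech}. \tag{11}$$

Eq. (7) with $\psi=P$ shows that $\langle P,L\eta\rangle=0$ and $\langle P,L\xi\rangle=h$. Thus $\eta$ and $\xi'=\xi-hP/M$ belong to the subspace $Z'=\{\psi\in Z:\langle P,L\psi\rangle=0\}$. We may replace $\xi$ by $\xi'$ in Eq. (11), and $\|\xi'\|_L^2=\|\xi\|_L^2-h^2/M$. The Cauchy–Schwarz inequality then gives, for every collision operator and every field,

$$\boxed{(R_H-R_*)^2\le[\rho_*-\rho_{xx}(H)]\left[\frac{\rho_{yy}(H)-\rho_{yy}(0)}{H^2}-\frac1{c^2M}\right].} \tag{12}$$

The constant in Eq. (12) cannot be reduced at any field. On $Z'$, the functions $\eta$ and $\xi'$ obey the same equation, with the sources $-Ls$ and $-hA\chi^y(0)$. Take $T\to0$, $1/m=0$, $\varphi=\varphi'=0$, $t_b'\ne0$, and $L=(1+\epsilon\cos2k_y)/\tau$. To leading order in $\epsilon$, $Z'$ is orthogonal to constants and to $\varepsilon_y$, while $A\chi^y(0)\propto\varepsilon_y+6t_b'\cos2k_y$. Both sources therefore reduce to multiples of $\cos2k_y$. Hence $\eta\propto\xi'$, and the ratio of the two sides of Eq. (12) tends to 1 as $\epsilon\to0$.

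To use Eq. (12) without solving Eq. (3), we estimate its factors with trial functions, in the spirit of the variational principles for transport [10]. Let $\gamma$ be the infimum of $\|\psi\|_L^2/\|\psi\|^2$ on $Z'$. From $\|\eta\|_L^2=-\langle\eta,Ls\rangle$ we get $\|\eta\|_L^2\le\|Ls\|^2/\gamma$.

For the second factor, let $\Phi$ be any function with the same currents as $\chi^y$ and with finite $\|A\Phi\|$. Put $d=\Phi-\chi^y(0)$, so that $\|d\|_L^2=\|\Phi\|_L^2-e^2\rho_{yy}(0)$. Subtract multiples of $P$ from $d$ and from $\chi^y-\Phi$ to obtain functions $d'$ and $\omega$ in $Z'$. Then $\xi'=\omega+d'$, and Eq. (7) with $\psi=\omega$ reads $\|\omega\|_L^2+\langle\omega,Ld'\rangle=-h\langle\omega,A\Phi\rangle$. Consequently,

$$\|\xi'\|_L^2=\|d'\|_L^2-\|\omega\|_L^2-2h\langle\omega,A\Phi\rangle\le\|d\|_L^2+\frac{h^2\|A\Phi\|^2}{\gamma}, \tag{13}$$

$$e^2c^2(R_H-R_*)^2\le\frac{\|Ls\|^2}{\gamma}\left[\frac{\|A\Phi\|^2}{\gamma}+\frac{\|\Phi\|_L^2-e^2\rho_{yy}(0)}{h^2}\right]. \tag{14}$$

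We now specify the collisions: $L=L_{ee}+\Gamma$. Point impurities in the Born approximation act on odd functions as multiplication by $\Gamma(\varepsilon)=(v_F/\tau_i)\oint dk_y/2\pi|v_x|$, which is proportional to the density of states. The electron-electron part is defined by

$$\langle\psi,L_{ee}\psi\rangle=\frac1T\int d^2p_1\,d^2p_2\,d^2p_3\;w\,\delta(\Omega)\,\frac{(\psi_1+\psi_2-\psi_3-\psi_4)^2}{\prod_{i=1}^42\cosh(\varepsilon_i/2T)}. \tag{15}$$

Here $\Omega=\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_4$, and $\mathbf p_4=\mathbf p_1+\mathbf p_2-\mathbf p_3$ modulo the reciprocal lattice. The transition probability $w$ has the usual symmetries, and its momentum dependence is otherwise arbitrary. We require only that it is bounded, and that it is bounded away from zero for umklapp collisions and for collisions between electrons on opposite sheets.

The pseudo-momentum [8] is $P_0=p_x-p_0J=P+qJ$, where $q=\nu p_F$. In a collision, $\Delta P_0+(G/4)\Delta J$ is a multiple of $G$, and $|\Delta P_0|<G/2$ in our window. The only possibilities are $\Delta J=0$ (normal) and $\Delta J=\pm4$ (umklapp), both with $\Delta P_0=0$. Splitting $L_{ee}=N+L_U$ accordingly, we have

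$$NJ=NP=0,\qquad L_UP_0=0,\qquad U\equiv\langle J,L_UJ\rangle\equiv\frac{g}{v_F\tau_U}>0. \tag{16}$$

These operators are bounded, because $\int d^2p_2\,d^2p_3\,\delta(\Omega)$ is bounded uniformly in $\mathbf p_1$. If both sheets are involved, the derivative of $\Omega$ with respect to $p_{2x}$ or $p_{3x}$ has modulus at least $v_F$. If only one sheet is involved, $\Omega=(p_{3x}-p_{1x})(p_{3x}-p_{2x})/m+\Omega_y$, and the longitudinal integrals give at most a logarithm of $\Omega_y$. This logarithm is integrable uniformly in $k_{1y}$, since $\Omega_y$ is a trigonometric polynomial in $k_{2y}$ and $k_{3y}$ with one coefficient of modulus $t_b$.

Two estimates at $T\to0$ follow. The factor $1/\cosh(\varepsilon_1/2T)$ keeps $\langle\psi,L_{ee}\psi\rangle$ bounded for bounded $\psi$. For umklapp, we can eliminate $p_{2x}$ and use the factors with both $\varepsilon_1$ and $\varepsilon_3$, which gives $U=O(T)$.

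We also need the fact that normal collisions relax everything except $J$ and $P$. At each $T>0$ there is a constant $\gamma_N>0$ such that

$$\langle\psi,N\psi\rangle\ge\gamma_N\|\psi_\perp\|^2, \tag{17}$$

where $\psi_\perp$ is the component of $\psi$ orthogonal to $J$ and $P$. Our proof adapts standard arguments for compactness [11] and for collisional invariants [12].

Consider collisions with $\mathbf p_1,\mathbf p_3$ on the $+$ sheet and $\mathbf p_2,\mathbf p_4$ on the $-$ sheet. For given $\mathbf p_1$ and $\mathbf p_2$, the allowed transfers $\mathbf Q=\mathbf p_1-\mathbf p_3$ form a smooth curve through $\mathbf Q=0$, perpendicular there to $\mathbf v_1-\mathbf v_2$. For any $\mathbf p_1$, choose $\mathbf p_2$ inside the window so that $v_{2y}\ne v_{1y}$ and $\mathbf v_2$ is not parallel to $\mathbf v_1$. Then $Q_x$ and $\varepsilon_3-\varepsilon_1$ vary to first order along the curve. So every $\mathbf p_1$, even on the edge of the window, takes part in a collision with $Q_x\neq0$ and with the other three momenta inside the window. By compactness of the window, the rate of collisions with $|Q_x|\ge Q_0$ has a positive lower bound if $Q_0$ is small enough.

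Keep only these collisions in Eq. (15) and expand the square. The diagonal terms are at least $\kappa\|\psi\|^2$ with $\kappa>0$. In each cross term, two momenta are fixed and the other two are integrated over. The Jacobian of $\delta(\Omega)$ is the difference of the longitudinal velocities of the latter two, and its modulus is at least $\min(v_F,Q_0/m)$. The cross terms thus have bounded kernels and define a compact operator. It follows that the spectrum of $N$ below $\kappa$ is discrete, and it remains to find the null space.

A null vector satisfies $\psi_1=\psi_3+\psi_4-\psi_2$. Average this relation with a smooth weight concentrated near one of the collisions just constructed. The resulting kernels are smooth, so $\psi$ is smooth inside the window. Next, differentiate the relation along the curve at $\mathbf Q=0$, and set $\mathbf p_1=\mathbf p$, $\mathbf p_2=-\mathbf p'$. Since $\psi$ is odd,

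$$[\nabla\psi(\mathbf p)-\nabla\psi(\mathbf p')]\times[\mathbf v(\mathbf p)+\mathbf v(\mathbf p')]=0 \tag{18}$$

for all $\mathbf p,\mathbf p'$ on the $+$ sheet. The limit $\mathbf p'\to\mathbf p$ shows that both columns of the Hessian of $\psi$ are parallel to $\mathbf v$. The Hessian is symmetric, so it annihilates the tangent to the orbit, and $\nabla\psi=\mathbf u(\varepsilon)$ is constant on each orbit. Then $d\mathbf u/d\varepsilon$ is parallel to $\mathbf v$ along the whole orbit. The direction of $\mathbf v$ varies, so $\mathbf u$ is constant. Periodicity in $p_y$ forces $u_y=0$. Hence $\psi$ is a combination of $J$ and $P$, which proves Eq. (17).

We first apply these results to fast normal collisions. This limit is natural for (TMTSF)$_2$X, where the umklapp amplitude is small because the dimerization is weak [5]. Write $L=\lambda N+B$ with $B=L_U+\Gamma$, and let $\lambda\to\infty$ at fixed $T$. By Eq. (16), $s$, $M$, $R_*$, and $Ls=Bs$ do not depend on $\lambda$.

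Decompose $\psi\in Z'$ as $\alpha J+\alpha'P+\psi_\perp$. The condition $\langle v_x,\psi\rangle=0$ gives $\alpha=0$, and $\langle P,L\psi\rangle=0$ gives $\alpha'=-\langle BP,\psi_\perp\rangle/M$. Thus $\|\psi\|^2\le C\|\psi_\perp\|^2$ with $C$ independent of $\lambda$, and $\gamma\ge\lambda\gamma_N/C$.

Let $\varrho$ be the infimum of $\langle\Phi,N\Phi\rangle$ over functions with the currents of $\chi^y$. Then $e^2\rho_{yy}(0)\ge\lambda\varrho$. Since $N$ is bounded, for any $\epsilon>0$ there is a smooth such $\Phi$ with $\langle\Phi,N\Phi\rangle\le\varrho+\epsilon$. With this $\Phi$, the right-hand side of Eq. (14) is at most $C\|Bs\|^2\epsilon/\gamma_Nh^2+O(1/\lambda)$. As $\epsilon$ is arbitrary, we conclude that

$$\lim_{\lambda\to\infty}R_H=R_*=\frac1{ecg}\,\frac{qU-\Gamma_{JP}}{q^2U+\Gamma_{PP}}, \tag{19}$$

where $\Gamma_{JP}=\langle J,\Gamma P\rangle$ and $\Gamma_{PP}=\langle P,\Gamma P\rangle$. We used $L_UP=-qL_UJ$. The convergence is uniform for all $|H|\ge H_0$, however small $H_0>0$ is. It therefore covers weak, intermediate, and arbitrarily strong fields.

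To evaluate Eq. (19), let a bar denote the average over two states of equal energy on the $+$ sheet, with the weight $-\partial f_0/\partial\varepsilon$ and independent $k_y,k_y'$. Then

$$\Gamma_{JP}=\frac{gv_F}{\tau_i}\,\overline{P/v_xv_x'},\qquad \Gamma_{PP}=\frac{gv_F}{\tau_i}\,\overline{P^2/v_xv_x'}.$$

Eq. (5) gives $\overline P=0$. We expand $v_F^2/v_xv_x'\approx1+(P+P')/mv_F$ and use $v_FP\approx\varepsilon-\varepsilon_y^+$. With $\Theta=\pi^2T^2/3$ and $Y=2t_b^2+2t_b'^2$, the averages are $v_F^2\overline{P^2}=\Theta+Y$ and $v_F^2\overline{PP'}=\Theta$. Up to relative corrections of order $(T+t_b)/E_0$,

$$\Gamma_{JP}=\frac{g\,(2\Theta+Y)}{mv_F^4\tau_i},\qquad\Gamma_{PP}=\frac{g\,(\Theta+Y)}{v_F^3\tau_i}. \tag{20}$$

Introducing $r(T)=\tau_i/\tau_U$, we find

$$\boxed{R_H=-\frac{\beta}{ecn}\;\frac{2\Theta+Y-\nu rE_0^2/\beta}{\Theta+Y+\nu^2rE_0^2}.} \tag{21}$$

The interactions enter only through the variational umklapp rate $1/\tau_U$, which is familiar from the theory of resistivity [13]. For constant $w$ and a linearized dispersion along the chains, the conservation laws fix the energy of the colliding pair, and the remaining energy integrals in Eq. (15) give

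$$\frac1{\tau_U}\propto T\int dk_{1y}\,dk_{2y}\,dk_{3y}\,\frac{z^2}{\sinh^2z},\qquad z=\frac{\varepsilon^+_{y1}+\varepsilon^+_{y2}+\varepsilon^-_{y3}+\varepsilon^-_{y4}-4\nu E_0}{4T}. \tag{22}$$

At half filling, even this rate drops out:

$$\frac{R_H}{R_H^0}=1+\frac{\pi^2T^2}{\pi^2T^2+6(t_b^2+t_b'^2)}. \tag{23}$$

Neither the hot spots nor the phases $\varphi,\varphi'$ appear in Eq. (23). For $t_b\ll T\ll E_0$, the Hall coefficient saturates at $2R_H^0$, rather than at the value $R_H^0$ of Ref. [2]. Unlike the correction found in Ref. [4], this deviation is of zeroth order in the umklapp amplitude. It comes from the energy dependence of $\Gamma$, which affects the Hall field once normal collisions impose a common drift on all energies. For constant $\Gamma$, the relation $\langle v_x,P\rangle=0$ gives $\Gamma_{JP}/\Gamma_{PP}=1/mv_F$, so Eq. (19) at $\nu=0$ returns $R_H^0$, as in Ref. [3].

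Away from half filling, Eq. (21) interpolates between Eq. (23) at $r=0$ and the value $1/ec\nu n$ at $r\to\infty$, which counts only the doped carriers. It has the electron sign when

$$\nu\,r(T)>\beta\,\frac{2\Theta+Y}{E_0^2}. \tag{24}$$

For the parameters of Ref. [2] ($E_0=66.6\,t_b$, $t_b'=0.1\,t_b$, $\beta=\pi/4$), the right-hand side is $3.6\times10^{-4}$ at $T\ll t_b$. With $r=100$, a doping of $4\times10^{-6}$ suffices. Because $r$ vanishes at $T=0$ and grows only linearly at high temperatures, condition (24) holds in an intermediate range of temperatures, which is the same for all fields.

We now show that the sign change does not require fast normal collisions. Fix $T>0$, $H_0>0$, and any strengths of $N$ and $L_U$. We vary $\tau_i$, and we vary $\nu$ by moving $p_0$ in a small interval, which leaves $N$ unchanged and keeps $U$ bounded away from zero. Take the scalar product of Eq. (6) for $\chi^x$ with $P_0$. The field term vanishes because $j_y=0$, and $L_{ee}$ drops out, so $\langle P_0,\Gamma\chi^x\rangle=e^2\rho_{xx}\nu n$. With $M_0=\langle P_0,\Gamma P_0\rangle$, this means

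$$\chi^x=uP_0+\zeta,\qquad u=\frac{e^2\rho_{xx}\nu n}{M_0},\qquad\langle P_0,\Gamma\zeta\rangle=0,\qquad\|\zeta\|_L^2\le e^2\rho_{xx}. \tag{25}$$

Decompose $\zeta=\alpha J+\alpha'P_0+\zeta_\perp$. Eq. (17) bounds $\|\zeta_\perp\|$ by a multiple of $\|\zeta\|_L$. Since $L_UP_0=0$, we also have $|\alpha|\sqrt U\le\|\zeta\|_L+\|L_U\|^{1/2}\|\zeta_\perp\|$. Finally, the condition $\langle P_0,\Gamma\zeta\rangle=0$ expresses $\alpha'$ through $\alpha$ and $\zeta_\perp$, and $\tau_i$ cancels from this relation. Hence $\|\zeta\|^2\le e^2\rho_{xx}/\gamma_0$, where $\gamma_0>0$ is independent of $\tau_i$, $\nu$, and $H$.

By Eq. (5), $\langle v_x,v_y\rangle=0$, so $\Phi=v_y/\|v_y\|^2$ has the currents of $\chi^y$. The scalar product of Eq. (6) with $\Phi$ gives

$$e^2\rho_{yx}=\langle\Phi,L\chi^x\rangle+hu-h\langle A\Phi,\zeta\rangle.$$

The coefficient $u$ is even in $H$. Applying this equation at $\pm H$, we obtain

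$$\left|R_H-\frac{e\nu n\rho_{xx}}{cM_0}\right|\le\frac{\sqrt{\rho_{xx}}}{c}\left(\frac{\|A\Phi\|}{\sqrt{\gamma_0}}+\frac{\|\Phi\|_L}{|h|}\right). \tag{26}$$

The bracket stays bounded for $|H|\ge H_0$ as $\tau_i\to\infty$. To compare the two sides, use the normalization $1=\langle v_x,\chi^x\rangle=u\nu n+\langle v_x,\zeta\rangle$. One of the two terms is at least $1/2$, so

$$\frac{|e\nu|\,n\sqrt{\rho_{xx}}}{M_0}\ge\min\left\{\frac1{\sqrt{2M_0}},\;\frac{\sqrt{\gamma_0}\,|\nu|\,n}{2\|v_x\|M_0}\right\}.$$

Since $M_0\propto1/\tau_i$, both entries diverge as $|\nu|\tau_i\to\infty$. In this limit, the relative error in Eq. (26) vanishes uniformly for $|H|\ge H_0$:

$$\boxed{R_H\simeq\frac{e\nu n\,\rho_{xx}}{cM_0}\approx\frac{ev_F^2\tau_i}{c}\,\frac{\nu E_0\,\rho_{xx}}{\Theta+Y+\nu^2E_0^2}.} \tag{27}$$

The last form has the accuracy of Eq. (20). Thus the Hall angle $R_HH/\rho_{xx}$ of a clean doped sample is independent of the electron-electron interaction, and $R_H<0$ for $\nu>0$.

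It remains to cool the same sample. As $T\to0$, $U$ vanishes and $\Gamma$ can be replaced by $\Gamma(0)$ in all averages, so $R_*\to R_H^0$. The minimal property of $s$ and the inequality $L\ge\Gamma$ give

$$\frac1{\langle v_x,\Gamma^{-1}v_x\rangle}\le e^2\rho_{xx}(H)\le e^2\rho_*\le\frac{\langle v_x,Lv_x\rangle}{\|v_x\|^4}.$$

Since $\langle v_x,L_{ee}v_x\rangle=(v_F+q/m)^2U\to0$, both ends tend to $\Gamma(0)/gv_F$. The first factor in Eq. (12) therefore vanishes. The second factor stays bounded for $|H|\ge H_0$, by Eq. (13) with $\Phi=v_y/\|v_y\|^2$ and $\gamma\ge\min\Gamma$. Hence $R_H\to R_H^0>0$ uniformly in the field. For any small $\nu>0$, a sufficiently clean sample thus has opposite Hall signs at $T\to0$ and at the chosen temperature, in every field $|H|\ge H_0$.

In conclusion, Eq. (12) controls the Hall coefficient of a quasi-one-dimensional metal for an arbitrary collision operator and magnetic field. For fast normal collisions, it leads to the field-independent temperature dependence (21), whose high-temperature limit is twice the band value. For any ratio of the normal and umklapp rates, a small electron doping reverses the Hall sign of a clean sample. The reversal persists in strong fields, where the relaxation-time calculation [2] found none, and it needs no special choice of the transverse dispersion.

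Three limitations should be kept in mind. First, uniformity in the field is proved for $|H|\ge H_0$ with arbitrary $H_0>0$. To include the limit $H\to0$, one sets $\Phi=\chi^y(0)$ in Eq. (14), which gives the field-independent bound $|R_H-R_*|\le\|Ls\|\,\|A\chi^y(0)\|/|e|c\gamma$. This requires the zero-field solution to be differentiable along the orbit, as the usual weak-field formula [14] does, and we have not proved that property for Eq. (15). Second, Eq. (21) is asymptotic. A dimensional estimate of its error, in units of $R_H^0$, is $(E_0/t_b)(\tau_U^{-1}+\tau_i^{-1})/\gamma$. We have not computed $\gamma$, so hot spots may still matter when the rates are only moderately separated. Third, the theory assumes well-defined quasiparticles and omits Fermi-liquid corrections, phonons, and many-particle umklapp. The last two also relax the pseudo-momentum, and the factor of two in Eq. (23) is specific to point impurities. For these reasons, we do not attempt a fit to the measurements on (TMTSF)$_2$PF$_6$.
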